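\documentclass[11pt]{article}

\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cW}{\mathcal{W}}

\title{Tight bounds for the extremal numbers of tree-like 0--1 matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a zero-one matrix $A$, let $\ex(n,A)$ be the largest number of $1$-entries in an $n\times n$ zero-one matrix avoiding the pattern $A$. Janzer, Janzer, Magnan and Methuku proved that $\ex(n,A)\leq n^{2-1/t+o(1)}$ if no row of $A$ has more than $t$ $1$-entries, and Gishboliner and Li proved that $\ex(n,A)\leq n^{1+o(1)}$ if $A$ is acyclic. We prove bounds which depend only on the cycles of $A$. Call two columns linked if they are at distance two along some cycle of the bipartite graph of $A$. We show that if there is no increasing sequence of $t+1$ columns in which each is linked to the next, then $\ex(n,A)\leq n^{2-1/t+o(1)}$. The exponent is best possible for every $t$, and the case $t=1$ is the theorem of Gishboliner and Li.

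We also show that if every $2$-connected subgraph of the graph of $A$ has maximum degree at most $\Delta$, then $\ex(n,A)=O(n^{2-c})$ for some $c>0$ depending only on $\Delta$. This holds however the rows and columns are ordered, and however many $1$-entries they contain.
\end{abstract}

\section{Introduction}

The \emph{extremal number} $\ex(n,H)$ of a graph $H$ is the largest number of edges in an $n$-vertex graph with no subgraph isomorphic to $H$. For bipartite $H$, its order of magnitude is rarely known, and there are only a few sharp estimates that apply to broad classes of graphs. One of them is the elementary fact that forests have $\ex(n,H)=O(n)$. Another is the following theorem.

\begin{theorem}[F\"uredi \cite{Fur}, Alon--Krivelevich--Sudakov \cite{AKS}]\label{thm:FAKS}
If all vertices in one class of a bipartite graph $H$ have degree at most $t$, then $\ex(n,H)=O(n^{2-1/t})$.
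\end{theorem}

The exponent cannot be lowered, because $\ex(n,K_{r,t})=\Omega(n^{2-1/t})$ for $r>t!$, as shown by Koll\'ar, R\'onyai and Szab\'o \cite{KRS}. The two estimates are easy to combine. For instance, passing to a subgraph of large minimum degree shows that attaching trees to $H$ changes its extremal number by $O(n)$. Both estimates now have counterparts for ordered structures, but there even the case of forests took decades to settle, and no such simple way of combining them is available. The aim of this paper is to give a method for gluing ordered patterns together in a tree-like fashion.

\subsection{Zero-one matrices}

Let $A$ be an $a\times b$ zero-one matrix. A zero-one matrix $M$ \emph{contains} $A$ if it has rows $y_1<\dots<y_a$ and columns $x_1<\dots<x_b$ such that $M(y_u,x_v)=1$ whenever $A(u,v)=1$. The \emph{weight} of a matrix is its number of $1$-entries, and $\ex(n,A)$ denotes the largest weight of an $n\times n$ matrix that does not contain $A$. We write $H_A$ for the bipartite graph whose vertices are the rows and columns of $A$ and whose edges are the $1$-entries, and we call $A$ \emph{acyclic} if $H_A$ is a forest.

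The general theory of $\ex(n,A)$ began with the work of F\"uredi and Hajnal \cite{FH}. Its best known result is the linear bound of Marcus and Tardos \cite{MaT} for permutation matrices; see \cite{Tar} for a survey. We always have $\ex(n,A)=\Omega(\ex(n,H_A))$, but the ordering can have a polynomial effect: Pach and Tardos \cite{PT} found orderings of arbitrarily long cycles with $\ex(n,A)=\Omega(n^{4/3})$.

A matrix is \emph{column-$t$-partite} if its columns can be split into $t$ intervals so that no row has two $1$-entries in the same interval. Methuku and Tomon \cite{MeT} bounded the extremal numbers of such matrices and conjectured an ordered version of Theorem~\ref{thm:FAKS}, which was proved in \cite{JJMM}.

\begin{theorem}[Janzer--Janzer--Magnan--Methuku \cite{JJMM}]\label{thm:JJMM}
If no row of $A$ has more than $t$ $1$-entries, then $\ex(n,A)\leq n^{2-1/t+o(1)}$. If $A$ is column-$t$-partite and $t\geq 2$, then $\ex(n,A)=O(n^{2-1/t})$.
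\end{theorem}

For acyclic matrices, Pach and Tardos \cite{PT} conjectured an almost linear bound. Kor\'andi, Tardos, Tomon and Weidert \cite{KTTW} proved such a bound for a large class of them, and Pettie and Tardos \cite{PeT} showed that $\ex(n,A)$ can be as large as $n2^{\Omega(\sqrt{\log n})}$. The exponent was determined very recently.

\begin{theorem}[Gishboliner--Li \cite{GL}]\label{thm:GL}
Every acyclic zero-one matrix $A$ satisfies $\ex(n,A)\leq n^{1+o(1)}$.
\end{theorem}

There is a wide gap between these two theorems. Theorem~\ref{thm:GL} does not apply once $A$ has a cycle, while the exponent in Theorem~\ref{thm:JJMM} approaches $2$ if $A$ has rows and columns with many $1$-entries, even when these entries lie on no cycle. Operations that combine or extend patterns, such as those in \cite{Kes,PT}, need the pieces to be in special positions relative to each other.

Our results put no restriction on how the pieces are interleaved. We say that two distinct columns $v,v'$ of $A$ are \emph{linked} if some cycle of $H_A$ contains a path $vuv'$, where $u$ is a row. A \emph{chain} is a sequence of columns, increasing from left to right, in which each column is linked to the next. Our main result is the following.

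\begin{theorem}\label{thm:main}
Let $t\geq 1$ and let $A$ be a zero-one matrix in which every chain has at most $t$ columns. Then $\ex(n,A)\leq n^{2-\frac1t+o(1)}$.
\end{theorem}

For $t=1$ the hypothesis says precisely that $A$ is acyclic, so Theorem~\ref{thm:GL} is the first case of Theorem~\ref{thm:main}; we do not use it in our proof. Column-$t$-partite matrices satisfy the hypothesis, and the $r\times t$ all-one matrix with $r>t!$ shows that the exponent is best possible for every $t$. More generally, we may start from any acyclic matrix, replace each column by a column-$t$-partite matrix supported on the rows in which that column has its $1$-entries, and interleave the columns of these pieces arbitrarily. Every cycle then stays within one piece, so chains have at most $t$ columns. The simplest instance concerns blow-ups of forests.

\begin{corollary}\label{cor:blowup}
Let $A$ be obtained from an acyclic matrix by repeating every column $t$ times and then permuting the rows and the columns arbitrarily. Then $\ex(n,A)\leq n^{2-\frac1t+o(1)}$.
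\end{corollary}

If some column has more than $t!$ $1$-entries, this determines the exponent of $\ex(n,A)$ for every ordering.

Our second theorem makes no assumption on the ordering, at the price of a weaker exponent. A \emph{block} of $A$ is a block of $H_A$ in the graph-theoretic sense, that is, a maximal $2$-connected subgraph, a bridge or an isolated vertex.

\begin{theorem}\label{thm:colour}
Let $k\geq t\geq 1$ and $m=k(k-1)\cdots(k-t+1)$. Suppose that, within each block of $A$, every row has at most $t$ neighbours, and the columns can be coloured with $k$ colours so that no row has two neighbours of the same colour. Then $\ex(n,A)\leq n^{2-\frac{1}{tm}+o(1)}$.
\end{theorem}

In particular, large degrees cannot push the exponent towards $2$ unless they occur inside a single block.

\begin{corollary}\label{cor:degree}
Let $\Delta\geq 2$. If every block of $A$ has maximum degree at most $\Delta$, then $\ex(n,A)=O(n^{2-c})$, where $c=\Delta^{-2\Delta-1}$.
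\end{corollary}

These results fall short of a full common generalization of Theorems~\ref{thm:JJMM} and~\ref{thm:GL}, because a matrix with $t$ $1$-entries per row may have long chains and may need many colours. We expect the following to be true, but we have not been able to prove it.

\begin{conjecture}
If every row of $A$ has at most $t$ neighbours within each block, then $\ex(n,A)\leq n^{2-1/t+o(1)}$.
\end{conjecture}

We also leave open whether the exponent of $\ex(n,A)$ can be bounded away from $2$ in terms of the degeneracy of $H_A$ alone, as it can for unordered graphs \cite{AKS}.

\subsection{Ordered graphs}

An \emph{ordered bipartite graph} $H$ is a bipartite graph with a linear order on its vertices in which one class precedes the other. We write $\ex_<(n,H)$ for the largest number of edges in a graph on $[n]$ into which $H$ has no order-preserving embedding. Let $A_H$ be the bipartite adjacency matrix of $H$. Pach and Tardos \cite{PT} proved that, for $\gamma>1$, a bound $\ex(n,A_H)=O(n^\gamma)$ implies $\ex_<(n,H)=O(n^\gamma)$. All of our upper bounds therefore carry over to this setting. We record one of them.

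\begin{theorem}
For every $\Delta$ there is some $c>0$ with the following property. If $H$ is an ordered bipartite graph all of whose $2$-connected subgraphs have maximum degree at most $\Delta$, then $\ex_<(n,H)=O(n^{2-c})$.
\end{theorem}

For example, suppose that $H$ is a cactus, so that every block is an edge or a cycle. Theorem~\ref{thm:colour} with $t=2$ and $k=3$ gives $\ex_<(n,H)\leq n^{23/12+o(1)}$.

\medskip

\textbf{Organization of the paper.} Section~\ref{sec:outline} explains the method in a special case. In Section~\ref{sec:proofs} we prove a single more general statement, Theorem~\ref{thm:general}, and deduce the results above from it.

\subsection{Proof outline}\label{sec:outline}

Consider Corollary~\ref{cor:blowup} with $t=2$. Here $A$ consists of pieces with two columns each, which are glued together along rows. Let $M$ be an $n\times n$ matrix of weight $n^{1.51}$. Any one piece is easy to find in $M$. The difficulty is to find copies of all the pieces which agree on their common rows and are interleaved correctly in both directions. We deal with the two directions separately. First we embed a \emph{folded} version of $A$, in which the rows are in the right order but all the pieces use the same two columns. Then we \emph{unfold} it by moving the columns of each piece to where they belong.

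We begin by finding many intervals of columns $C_1<\dots<C_L$ and a large set of rows, each having many $1$-entries in every $C_i$. We pick one of these rows $r$ at random, together with a random neighbour $c_i\in C_i$ of $r$ for each $i$. Write the row indices in a large constant base. The weight of $M$ ensures that two columns $c_i,c_{i'}$ leave a positive proportion of the digits of $r$ undetermined. At such a digit we can usually find another common neighbour of $c_i$ and $c_{i'}$ which agrees with $r$ up to that point and then has a smaller digit. Rows found in this way are ordered by the position at which they leave $r$. This is the idea behind the `shrinking steps' of \cite{JJMM}, and it gives a folded copy of $A$.

Unlike in \cite{JJMM}, we make all the rows leave $r$ inside a randomly placed window of \emph{boundedly many} digits. Let $\omega$ record the place of the window and the digits of $r$ up to its end. Rows taken from different folded copies are in the right order as long as the copies have the same $\omega$. Now consider the row $y$ playing a given role in the folded copy built on $c_i,c_{i'}$. Since the window is bounded, the distribution of $(\omega,y)$ is dominated by a measure of bounded total mass which does not depend on $i,i'$. We can thus regard these distributions as bounded vectors in a Euclidean space, with a bound that does not depend on $L$.

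The vectors for different pairs $(i,i')$ may be far apart. However, Ramsey's theorem provides groups of indices $I_1<I_2<\cdots$ such that their \emph{average} over $I_\alpha\times I_{\alpha'}$ hardly depends on the choice of $\alpha<\alpha'$. In other words, the rows do not notice which groups the columns come from. We therefore give every column of $A$ its own group, in the required order, and sample each piece using the groups of its two columns. Two pieces with a common row induce almost the same distribution on $\omega$ and that row, which allows us to glue all the pieces together along the tree.

In general the folded matrix has more than $t$ columns, and many $t$-sets of columns have to behave well in the same window. This is the step for which the assumptions on chains and colourings are needed, and we handle it with a theorem of Kallenberg on random arrays.

\section{Proofs of our results}\label{sec:proofs}

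Logarithms are to base $2$, and $\HH$ denotes Shannon entropy. For sets of numbers, $C<C'$ means that every element of $C$ is smaller than every element of $C'$. If $\ii=(i_1,\dots,i_N)$ and $e\subseteq[N]$, then $\ii(e)=\{i_x:x\in e\}$. The word `increasing' always means strictly increasing.

We need four lemmas. The first one supplies the intervals of columns. It is a variant of the neighbourhood splitting lemma in \cite[Section~4]{GL}, and we prove it by a leaf count as in \cite[Lemma~2.1]{JJMM}.

\begin{lemma}\label{lem:columns}
Let $t,L\geq 1$ and $\eps>0$, and let $n$ be sufficiently large. Let $M$ be an $n\times n$ zero-one matrix of weight $pn^2\geq n^{1+\eps}$. Then there are a set $R$ of rows, non-empty intervals of integers $C_1<\dots<C_L$ and a number $\delta>0$ such that $|R|\delta^t\geq n^{1-\eps}p^t$, and every row in $R$ has at least $\delta|C_i|$ $1$-entries in $C_i$ for each $i\in[L]$.
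\end{lemma}

\begin{proof}
Let $d=\lceil 2L/\eps\rceil$ and $k=\lceil n^{1/d}\rceil$. Add zero columns so that there are exactly $k^d\leq 2n$ columns. For $0\leq \ell\leq d$, split the columns into $k^\ell$ equal intervals, which we call the intervals of level $\ell$. An interval of level $\ell<d$ is the union of $k$ intervals of the next level, its \emph{children}. Let $\rho(r,C)$ be the proportion of columns in $C$ in which the row $r$ has a $1$-entry.

Consider a $1$-entry $(r,c)$, and let $C^0\supset\dots\supset C^d$ be the intervals containing $c$. Call the entry \emph{regular} if
\[
\rho(r,C^0)\geq p/8\qquad\text{and}\qquad \rho(r,C^{\ell})\geq \rho(r,C^{\ell-1})/(4d)\quad\text{for all }\ell\in[d].
\]
The first condition fails for at most $pn^2/4$ entries, and for each $\ell$ the second fails for at most $pn^2/(4d)$ entries. So at least $pn^2/2$ entries are regular.

Call a pair $(r,C)$ \emph{rich} if at least $L$ children of $C$ contain a regular entry of the row $r$. In that case $\rho(r,C)\geq p/(8(4d)^d)$, and we can fix $L$ children $C'$ of $C$ with $\rho(r,C')\geq\rho(r,C)/(4d)$. We say that $(r,C)$ \emph{covers} the $1$-entries $(r,c)$ with $c\in C$. In any row, the regular entries not covered by a rich pair are the leaves of a tree of depth $d$ in which every vertex has fewer than $L$ children, so there are at most $L^d$ of them. Hence the rich pairs cover at least $pn^2/2-L^dn\geq pn^2/4$ entries.

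Classify the rich pairs $(r,C)$ by the level of $C$, the positions of the $L$ fixed children among the children of $C$, and the integer $x$ with $2^{-x-1}<\rho(r,C)\leq 2^{-x}$. There are $O(k^L\log n)$ classes, so one class covers $\Omega(pn^2/(k^L\log n))$ entries. The intervals of its level have total length at most $2n$. Thus, for one of these intervals $C$, the set $R$ of rows $r$ for which $(r,C)$ is in the class satisfies
\[
|R|2^{-x}\geq\sum_{r\in R}\rho(r,C)=\Omega\left(\frac{pn}{k^L\log n}\right).
\]
Let $C_1<\dots<C_L$ be the fixed children of $C$, and let $\delta=2^{-x}/(8d)$. Then $\rho(r,C_i)\geq\delta$ for all $r\in R$ and $i\in[L]$. Since $\delta=\Omega(p)$ and $k^L=O(n^{\eps/2})$, we also have $|R|\delta^t\geq n^{1-\eps}p^t$.
\end{proof}

The second lemma will be used to order the rows. Let $r=(r_1,\dots,r_s)$ be a random element of $[K]^s$, write $r_{<j}=(r_1,\dots,r_{j-1})$, and let $Z$ be another random variable taking finitely many values. Let $\pi_j$ denote the conditional distribution of $r$ given $Z$ and $r_{<j}$. This is a random probability measure on $[K]^s$, and
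\begin{equation}\label{eq:average}
\EE[\pi_j(y)]=\PP(r=y)\qquad\text{for all }y\in[K]^s.
\end{equation}
We say that the position $j$ is \emph{$\eps$-open for $Z$} if $\pi_j(\{y:y_j<r_j\})\geq\eps$. This event is determined by $r$ and $Z$.

\begin{lemma}\label{lem:open}
Let $a\geq 1$ and $K,\ell\geq2$ be integers with $w=\ell^a\leq s$, and let $J_u=[\ell^{u-1},\ell^u-1]$ for $u\in[a]$. Suppose that $\HH(r\mid Z)\geq\gamma s\log K$, and choose $j\in[s-w+1]$ uniformly and independently of $(r,Z)$. Then the probability that one of the intervals $j+J_1,\dots,j+J_a$ contains no position that is $\eps$-open for $Z$ is at most
\[
\left(1-\gamma+\eps+\frac1{\log K}\right)\cdot\frac{\ell}{\ell-1}\cdot\frac{s}{s-w+1}.
\]
\end{lemma}

\begin{proof}
Call a position \emph{closed} if it is not $\eps$-open for $Z$. Fix a position $x$, condition on $Z$ and $r_{<x}$, and let $\lambda$ be the largest conditional probability of a value of $r_x$. The values of $r_x$ which make $x$ closed form an initial segment of $[K]$, whose conditional probability is at most $\eps+\lambda$. On the other hand, by first revealing whether $r_x$ takes its most likely value, we see that its conditional entropy is at most $1+(1-\lambda)\log K$. Taking expectations,
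\[
\PP(x\text{ is closed})\leq \eps+1+\frac{1-\HH(r_x\mid Z,r_{<x})}{\log K}.
\]
By the chain rule, the expected number of closed positions is at most $(1-\gamma+\eps+1/\log K)s$.

Now fix $r$ and $Z$. Call $j\in[s-w+1]$ \emph{bad} if all positions in $j+J_u$ are closed for some $u\in[a]$. In this case, at least a $(1-1/\ell)$-proportion of the interval $[j,j+\ell^u-1]$ is closed. Take such an interval for the smallest bad $j$, then one for the smallest bad $j$ not yet covered, and so on. These intervals are disjoint and cover all bad $j$. So the number of bad $j$ is at most $\ell/(\ell-1)$ times the number of closed positions, and the lemma follows.
\end{proof}

The third lemma is responsible for the unfolding. It is a finite form of the averaging argument behind the theorem of Ryll-Nardzewski \cite{RN} on spreadable sequences; see also \cite[Chapter~1]{KalBook} and \cite{Kos}. Let $f$ assign a Euclidean vector of norm at most $1$ to every increasing $N$-tuple from $[L]$. Call $I\subseteq[L]$ \emph{$g$-smooth for $f$} if the following holds. Fix all coordinates but one of an $N$-tuple, using elements of $I$, and write $f_x$ for the value of $f$ when the remaining coordinate is $x$. Then for any two disjoint $g$-element sets $Q,Q'\subseteq I$ of values $x$ which make the tuple increasing, we have
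\[
\Big\|\frac1g\sum_{x\in Q}f_x-\frac1g\sum_{x\in Q'}f_x\Big\|_2\leq\sqrt{8/g}.
\]
Note that subsets of a $g$-smooth set are $g$-smooth.

\begin{lemma}\label{lem:smooth}
For all $N,g,T\geq 1$ there is an $L$ such that every function $f$ as above, in any dimension, has a $g$-smooth set of size $T$.
\end{lemma}

\begin{proof}
For an increasing $(N+1)$-tuple $\ii$, let $\ii^{(k)}$ be obtained by deleting the $k$-th coordinate. Colour $\ii$ by the list of the integers $\lfloor g\langle f(\ii^{(k)}),f(\ii^{(k+1)})\rangle\rfloor$, $k\in[N]$. There are at most $(2g+1)^N$ colours, so for large $L$ Ramsey's theorem gives a monochromatic set $I$ of size $T$.

Let $Q,Q'$ and $f_x$ be as in the definition. There is some $\tau\in[-1,1]$ such that $|\langle f_x,f_{x'}\rangle-\tau|\leq1/g$ for all distinct $x,x'\in Q\cup Q'$. Put $\sigma_x=1$ on $Q$ and $\sigma_x=-1$ on $Q'$. Since $\sum_x\sigma_x=0$,
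\[
\Big\|\sum_x\sigma_xf_x\Big\|_2^2=\sum_{x,x'}\sigma_x\sigma_{x'}\big(\langle f_x,f_{x'}\rangle-\tau\big)\leq 2g\cdot 2+(2g)^2\cdot\frac1g=8g.
\]
Dividing by $g^2$ completes the proof.
\end{proof}

The last lemma relies on a result about random arrays. An array of random variables $X(i_1,\dots,i_t)$, indexed by increasing $t$-tuples of positive integers, is \emph{spreadable} (or contractable) if its distribution is unchanged when an increasing map $\mathbb N\to\mathbb N$ is applied to the indices. An array indexed by all $t$-tuples of distinct positive integers is \emph{exchangeable} if the same holds for every injective map $\mathbb N\to\mathbb N$.

\begin{theorem}[Kallenberg \cite{Kal}; see also {\cite[Chapter~7]{KalBook}}]\label{thm:kallenberg}
Every spreadable $\{0,1\}$-valued array has the same distribution as the restriction of some exchangeable $\{0,1\}$-valued array to the increasing tuples.
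\end{theorem}

We also use the box theorem of Erd\H os \cite{Erd}: for all $k,N$ and $\beta>0$, if $V_1,\dots,V_k$ are sufficiently large sets of equal size, then every subset of $V_1\times\dots\times V_k$ of density at least $\beta$ contains a product $V_1'\times\dots\times V_k'$ with $|V_1'|=\dots=|V_k'|=N$.

A \emph{$t$-word} is a sequence of $t$ distinct letters from an alphabet $[k]$. If the elements of a linearly ordered set are labelled with letters, then a finite subset \emph{spells} the sequence of its labels, read in increasing order.

\begin{lemma}\label{lem:positive}
Let $\cW$ be a set of $m$ $t$-words, and let $F$ be a $t$-uniform hypergraph on $[N]$ whose vertices are labelled so that every edge spells a member of $\cW$. For every $\eps>0$ there are $L_0$ and $\kappa>0$ with the following property. If $E_e$, for $e\in\binom{[L_0]}{t}$, are events of probability at least $1-1/m+\eps$, then some increasing $\ii\in[L_0]^N$ satisfies $\PP\big(\bigcap_{e\in F}E_{\ii(e)}\big)\geq\kappa$.
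\end{lemma}

Statements of this kind for $t=2$ go back to Fremlin and Talagrand \cite{FT}, and have recently been studied in the language of relative Tur\'an densities \cite{RRSS}. In particular, the case $t=2$, $m=1$ corresponds to \cite[Theorem~1.3]{BGI}.

\begin{proof}
Suppose not. Then for every $L$ there is a family of such events on $[L]$ in which all the intersections in question have probability less than $1/L$. For each $d$, take $L\geq d$ sufficiently large. By Ramsey's theorem, $[L]$ has a $d$-element subset in which any two subsets of equal size carry arrays of indicator variables whose distributions are within $1/d$ in total variation. Relabel this subset as $[d]$, preserving the order, and let $d\to\infty$ along a subsequence on which all finite-dimensional distributions converge. The limit is a spreadable array $X$, each of whose entries equals $1$ with probability at least $1-1/m+\eps$, and
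\begin{equation}\label{eq:zero}
\PP\big(X(x_1,\dots,x_t)=1\text{ for every edge }\{x_1<\dots<x_t\}\text{ of }F\big)=0.
\end{equation}
By Theorem~\ref{thm:kallenberg}, we may assume that $X$ is defined on all tuples of distinct positive integers and is exchangeable.

Take large disjoint sets $V_1,\dots,V_k\subset\mathbb N$ of equal size, one for each letter. Call $(v_1,\dots,v_k)\in V_1\times\dots\times V_k$ \emph{full} if $X(v_{W(1)},\dots,v_{W(t)})=1$ for every $W\in\cW$. By the union bound, each tuple is full with probability at least $m\eps$. Hence, with positive probability, the full tuples have density at least $m\eps$. By the box theorem, there are fixed $N$-element sets $V_i'\subseteq V_i$ such that, with positive probability, all tuples in $V_1'\times\dots\times V_k'$ are full.

Choose an injection $\psi$ on $[N]$ which maps every vertex with label $i$ into $V_i'$. On the event just found, $X(\psi(x_1),\dots,\psi(x_t))=1$ for every edge $\{x_1<\dots<x_t\}$ of $F$. By exchangeability, this contradicts~\eqref{eq:zero}.
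\end{proof}

We now come to the general form of our result.

\begin{theorem}\label{thm:general}
Let $\cW$ be a set of $m$ $t$-words. Let $A$ be a zero-one matrix in which every column is labelled with a letter and every row $u$ is assigned a word $W_u\in\cW$. Suppose that, for every block $P$ of $A$ and every row $u$ of $P$, the neighbours of $u$ in $P$ spell a subsequence of $W_u$. Then $\ex(n,A)\leq n^{2-\frac{1}{tm}+o(1)}$.
\end{theorem}

\begin{proof}
Let the rows of $A$ be indexed by $u\in[a]$ and the columns by $v\in[b]$. By the tree structure of blocks, we can list the blocks as $P_1,\dots,P_q$ so that each has at most one vertex in common with the union of the earlier ones. We start by folding $A$.

\begin{claim}\label{claim:fold}
There are a labelled set $[N]$, a map $\varphi:[b]\to[N]$ and $t$-element sets $e_1,\dots,e_a\subseteq[N]$ such that $\varphi$ is increasing on the columns of each block, $e_u$ spells $W_u$, and $\varphi(v)\in e_u$ whenever $A(u,v)=1$.
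\end{claim}

\begin{proof}
We construct a finite labelled set of rationals, which we identify with $[N]$ at the end. The map $\varphi$ will preserve labels. Process the blocks in order, and let $P$ be the current one.

If $P$ shares a column with an earlier block, then $\varphi$ is already defined on this column. If $P$ shares a row $z$ with an earlier block, then $e_z$ is already defined, and we map each neighbour of $z$ in $P$ to the element of $e_z$ with the same label. This is increasing, because these neighbours spell a subsequence of $W_z$. In either case, and also if $P$ shares no vertex, we can extend $\varphi$ to an increasing map on all columns of $P$ by using new rationals. For every row $u$ of $P$ that has not appeared before, the images of its neighbours in $P$ spell a subsequence of $W_u$. We insert further new rationals to complete them to a set $e_u$ spelling $W_u$. Every $1$-entry belongs to a block, so the claim follows.
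\end{proof}

Let $F$ be the hypergraph on $[N]$ with edges $e_1,\dots,e_a$. Fix a small $\eps>0$, let $L_0$ and $\kappa$ be given by Lemma~\ref{lem:positive}, and set
\[
K=2^{\lceil1/\eps\rceil},\qquad \ell=\lceil2/\eps\rceil+1,\qquad w=\ell^a,\qquad D=wK^w/\eps,\qquad B=(b+1)N.
\]
Choose $g$ so large that $\eta=2N\sqrt{8D/g}$ satisfies $q\eta<\kappa$. Let $L$ be sufficiently large in terms of all these constants, and let $n$ be sufficiently large in terms of $L$. Let $M$ be an $n\times n$ zero-one matrix of weight at least $n^{2-1/(tm)+6\eps}$. It suffices to show that $M$ contains $A$.

Apply Lemma~\ref{lem:columns} to obtain $R$, $C_1<\dots<C_L$ and $\delta$, with $|R|\delta^t\geq n^{1-1/m+5\eps}$. Let $s=\lceil\log_Kn\rceil$, and identify the rows of $M$ with elements of $[K]^s$ so that their order is the lexicographic order. Choose $r\in R$ uniformly at random. Given $r$, choose for each $i\in[L]$, independently, a uniformly random column $c_i\in C_i$ with $M(r,c_i)=1$. Finally, choose $j\in[s-w+1]$ uniformly and independently of everything else, and let
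\[
\omega=(j,r_{<j+w}).
\]

For $e\in\binom{[L]}t$, write $c_e=(c_i)_{i\in e}$. We have $\HH(c_e\mid r)\geq\sum_{i\in e}\log(\delta|C_i|)$ and $\HH(c_e)\leq\sum_{i\in e}\log|C_i|$. Therefore
\[
\HH(r\mid c_e)=\HH(r)+\HH(c_e\mid r)-\HH(c_e)\geq\log(|R|\delta^t)\geq(1-1/m+4\eps)\,s\log K.
\]
Let $J_1,\dots,J_a$ be as in Lemma~\ref{lem:open}, and let $E_e$ be the event that each interval $j+J_u$ contains a position which is $\eps$-open for $c_e$. By that lemma, $E_e$ fails with probability at most $(1/m-2\eps)(1+\eps/2)(1+o(1))$, so
\begin{equation}\label{eq:likely}
\PP(E_e)\geq1-1/m+\eps.
\end{equation}

For each increasing $\ii\in[L]^N$, let $E(\ii)=\bigcap_{u\in[a]}E_{\ii(e_u)}$. On this event we define a random map $h$ from the rows and columns of $A$ to those of $M$, as follows.
\begin{itemize}
\item For a column $v$, let $h(v)=c_{i_{\varphi(v)}}$.
\item For a row $u$, let $Z=c_{\ii(e_u)}$, and let $j_u$ be the first position in $j+J_u$ which is $\eps$-open for $Z$. Sample $h(u)$ from the distribution $\pi_{j_u}$ associated with $Z$, conditioned on the set $\{y:y_{j_u}<r_{j_u}\}$.
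\end{itemize}
Let $\mu^{\ii}$ be the distribution of $(\omega,h)$ restricted to the event $E(\ii)$. We do not normalize it, so its total mass is $\PP(E(\ii))$. Every pair $(\omega,h)$ in the support of $\mu^{\ii}$ has the following three properties.
\begin{enumerate}
\item[(i)] If $A(u,v)=1$, then $M(h(u),h(v))=1$.
\item[(ii)] For every column $v$, we have $h(v)\in C_{i_{\varphi(v)}}$.
\item[(iii)] For every row $u$, the first position at which $h(u)$ differs from the string $r_{<j+w}$ recorded in $\omega$ lies in $j+J_u$, and $h(u)$ has the smaller digit there.
\end{enumerate}
The last two hold by definition. For (i), note that $h(u)$ is a possible value of $r$ given $c_{\ii(e_u)}$, so it has a $1$-entry in each of these $t$ columns. One of them is $h(v)$, since $\varphi(v)\in e_u$.

For a vertex $z$ of $H_A$, let $\mu^{\ii}_z$ be the image of $\mu^{\ii}$ under $(\omega,h)\mapsto(\omega,h(z))$. The next claim is the reason for using a window of bounded length. The important point is that $D$ depends on neither $L$ nor $n$.

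\begin{claim}\label{claim:dominate}
For every vertex $z$ of $H_A$, there is a measure $\nu_z$ such that $\mu_z^{\ii}\leq\nu_z$ pointwise for all $\ii$. If $z$ is a row, then $\nu_z$ has total mass at most $D$. If $z$ is a column, then for each $i\in[L]$ the pairs $(\omega_0,y)$ with $y\in C_i$ have total $\nu_z$-mass $1$.
\end{claim}

\begin{proof}
If $z$ is a column, we take $\nu_z(\omega_0,y)=\sum_{i\in[L]}\PP(\omega=\omega_0,\ c_i=y)$, and use that the intervals $C_i$ are disjoint.

Now let $z=u$ be a row, and let $\omega_0=(j_0,\sigma)$, where $\sigma\in[K]^{j_0+w-1}$. In the definition of $h(u)$ we condition on a set of $\pi_{j_u}$-measure at least $\eps$. So, given any outcome of $r,c_1,\dots,c_L,j$ in $E(\ii)$ with $j=j_0$, the probability that $h(u)=y$ is at most $\eps^{-1}\sum_{x\in j_0+J_u}\pi_x(y)$. Since $j$ is independent of the other choices, \eqref{eq:average} gives
\[
\mu_u^{\ii}(\omega_0,y)\leq \frac w\eps\,\PP(j=j_0)\,\PP(r=y).
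\]
By (iii), the left-hand side is zero unless $y$ and $\sigma$ agree in their first $j_0-1$ digits. Let $\nu_u(\omega_0,y)$ be the right-hand side if they agree in these digits, and zero otherwise. Given $j_0$ and $y$, there are $K^w$ such strings $\sigma$, so $\nu_u$ has total mass $wK^w/\eps=D$.
\end{proof}

Let $f_z(\ii)$ be the vector with entries $\mu_z^{\ii}(\xi)/\sqrt{\nu_z(\xi)}$, where $\xi$ ranges over the support of $\nu_z$. By Claim~\ref{claim:dominate},
\[
\|f_z(\ii)\|_2^2=\sum_\xi\frac{\mu_z^{\ii}(\xi)^2}{\nu_z(\xi)}\leq\sum_\xi\mu_z^{\ii}(\xi)\leq1.
\]
Colour each increasing $\ii\in[L]^N$ according to whether $\PP(E(\ii))\geq\kappa$. By \eqref{eq:likely} and Lemma~\ref{lem:positive}, any $L_0$ indices include a tuple for which this inequality holds. So Ramsey's theorem gives a large set of indices on which it holds for all tuples. Inside this set, we apply Lemma~\ref{lem:smooth} successively to each of the $a+b$ functions $f_z$. As $L$ is sufficiently large, we end up with a set $I\subseteq[L]$ of size $Bg$ which is $g$-smooth for every $f_z$, and such that $\mu^{\ii}$ has mass at least $\kappa$ for every increasing $\ii\in I^N$.

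Split $I$ into groups $I_1<\dots<I_B$ of size $g$. For an increasing $\alpha\in[B]^N$, let $\bar\mu^\alpha$ and $\bar\mu^\alpha_z$ be the averages of $\mu^{\ii}$ and $\mu_z^{\ii}$ over $\ii\in I_{\alpha_1}\times\dots\times I_{\alpha_N}$. Each $\bar\mu^\alpha$ has mass at least $\kappa$.

\begin{claim}\label{claim:close}
Let $\alpha,\alpha'\in[B]^N$ be increasing. If $z$ is a row of $A$, or a column of $A$ with $\alpha_{\varphi(z)}=\alpha'_{\varphi(z)}$, then $\|\bar\mu_z^\alpha-\bar\mu_z^{\alpha'}\|_1\leq\eta$.
\end{claim}

\begin{proof}
Suppose first that $\alpha$ and $\alpha'$ differ in exactly one coordinate $x$. Fix $i_{x'}\in I_{\alpha_{x'}}$ for all $x'\neq x$, and let $\lambda$ and $\lambda'$ be the averages of $\mu_z^{\ii}$ over $i_x\in I_{\alpha_x}$ and over $i_x\in I_{\alpha'_x}$, respectively. Both are supported on a common set $S$ with $\nu_z(S)\leq D$. For a row this is immediate from Claim~\ref{claim:dominate}. For a column it follows from the same claim and (ii), because $x\neq\varphi(z)$, so that $i_{\varphi(z)}$ is fixed. By the Cauchy--Schwarz inequality and the smoothness of $I$,
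\[
\|\lambda-\lambda'\|_1\leq\nu_z(S)^{1/2}\Big(\sum_\xi\frac{(\lambda(\xi)-\lambda'(\xi))^2}{\nu_z(\xi)}\Big)^{1/2}\leq\sqrt{8D/g}.
\]
Averaging over the fixed indices gives $\|\bar\mu_z^\alpha-\bar\mu_z^{\alpha'}\|_1\leq\sqrt{8D/g}$.

In general, we can pass from $\alpha$ to the coordinatewise minimum of $\alpha$ and $\alpha'$ by changing one coordinate at a time, from left to right, and likewise from $\alpha'$. All intermediate tuples are increasing, and coordinates in which $\alpha$ and $\alpha'$ agree are never changed. This takes at most $2N$ steps in total, so the claim follows from the triangle inequality.
\end{proof}

We can now unfold. For each block $P$, choose an increasing $\alpha\in[B]^N$ such that
\[
\alpha_{\varphi(v)}=vN\qquad\text{for every column $v$ of $P$},
\]
and write $\mu^P=\bar\mu^\alpha$ and $\mu^P_z=\bar\mu^\alpha_z$. Such an $\alpha$ exists because $\varphi$ is increasing on the columns of $P$, and there are at least $N-1$ unused values before, between and after the prescribed ones.

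We arrange the blocks in a tree with root $P_1$, and give each other block $P$ an attachment vertex $z(P)$. If $P$ shares a vertex with an earlier block, then this vertex is $z(P)$, and we make that earlier block the parent of $P$. Otherwise, the parent is $P_1$ and $z(P)$ is an arbitrary row of $A$. (Recall that our maps $h$ are defined on all of $H_A$.) By Claim~\ref{claim:close},
\begin{equation}\label{eq:close}
\big\|\mu^{P}_{z(P')}-\mu^{P'}_{z(P')}\big\|_1\leq\eta\qquad\text{whenever $P'$ is a child of $P$}.
\end{equation}

Working from the leaves towards the root, call a pair $(\omega,h)$ in the support of $\mu^P$ \emph{good for $P$} if, for every child $P'$ of $P$, there is a pair $(\omega,h')$, with the same $\omega$, which is good for $P'$ and has $h'(z(P'))=h(z(P'))$. Let $\beta_P$ be the $\mu^P$-mass of the pairs that are not good for $P$. For a child $P'$ of $P$, consider the set of values that $(\omega,h'(z(P')))$ never takes on pairs that are good for $P'$. This set has mass at most $\beta_{P'}$ under $\mu^{P'}_{z(P')}$, and so by \eqref{eq:close} it has mass at most $\beta_{P'}+\eta$ under $\mu^P_{z(P')}$. It follows that
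\[
\beta_P\leq\sum_{P'\text{ a child of }P}(\beta_{P'}+\eta).
\]
By induction, $\beta_{P_1}\leq q\eta<\kappa$, so some pair is good for $P_1$. Descending the tree, we obtain a single $\omega$ and a map $h_P$ for every block $P$, such that $(\omega,h_P)$ is in the support of $\mu^P$ and, for $P\neq P_1$, the map $h_P$ agrees at $z(P)$ with the map of the parent of $P$.

Define $h^*(z)=h_P(z)$, where $P$ is any block containing $z$. This is well defined, since the only vertex that $P$ can share with earlier blocks is $z(P)$, which then lies in its parent. We check that $h^*$ is a copy of $A$. Every $1$-entry of $A$ lies in a block, so it is mapped to a $1$-entry of $M$ by (i). By (ii), the column $h^*(v)$ lies in some $C_i$ with $i\in I_{vN}$, and hence $h^*$ is increasing on the columns. Finally, (iii) holds for all rows with the same $\omega$, and $j+J_1<\dots<j+J_a$. So if $u<u'$, then $h^*(u')$ still follows the string recorded in $\omega$ at the position where $h^*(u)$ leaves it with a smaller digit. Thus $h^*(u)<h^*(u')$, and $M$ contains $A$.
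\end{proof}

It remains to deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Label each column $v$ with the largest number of columns in a chain ending at $v$. The labels lie in $[t]$. Two distinct edges of a block lie on a common cycle, so any two neighbours $v<v'$ of a row within one block are linked, and therefore $v'$ has a larger label than $v$. Hence Theorem~\ref{thm:general} applies with $m=1$ and the single word $(1,2,\dots,t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blowup}]
If $v$ and $v'$ are neighbours of a row $u$ and are copies of different columns of the acyclic matrix, then they lie in different components of $H_A-u$. So linked columns are copies of the same column, and every chain has at most $t$ columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colour}]
Let $\cW$ consist of all $m$ of the $t$-words over $[k]$. List the blocks as in the proof of Theorem~\ref{thm:general}, and label the columns of each block $P$ in turn by its colouring, after permuting the colours as follows. If $P$ shares a column with an earlier block, we make the colour of this column equal to its existing label. If $P$ shares a row $z$, we make the neighbours of $z$ in $P$ spell an initial segment of $W_z$. This is possible because there are at most $t$ of them and their colours are distinct. For every new row $u$ of $P$, let $W_u$ be any $t$-word that begins with the sequence spelled by the neighbours of $u$ in $P$. Then Theorem~\ref{thm:general} applies.
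\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Within a block, each column has a common neighbour with at most $\Delta(\Delta-1)$ other columns. By greedy colouring, Theorem~\ref{thm:colour} applies with $t=\Delta$ and $k=\Delta^2$. Since $tm<\Delta^{2\Delta+1}$, the result follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} N.~Alon, M.~Krivelevich and B.~Sudakov. Tur\'an numbers of bipartite graphs and related Ramsey-type questions. \emph{Combin. Probab. Comput.}, 12:477--494, 2003.

\bibitem{BGI} D.~Brada\v{c}, L.~Gishboliner, F.~Illingworth, O.~Janzer, A.~Ranganathan, L.~Versteegen and E.~Williams. Palettes determine relative Tur\'an densities for ordered graphs. arXiv:2511.21571.

\bibitem{Erd} P.~Erd\H os. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.}, 2:183--190, 1964.

\bibitem{FT} D.~H.~Fremlin and M.~Talagrand. Subgraphs of random graphs. \emph{Trans. Amer. Math. Soc.}, 291:551--582, 1985.

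\bibitem{Fur} Z.~F\"uredi. On a Tur\'an type problem of Erd\H os. \emph{Combinatorica}, 11:75--79, 1991.

\bibitem{FH} Z.~F\"uredi and P.~Hajnal. Davenport--Schinzel theory of matrices. \emph{Discrete Math.}, 103:233--251, 1992.

\bibitem{GL} L.~Gishboliner and X.~Li. Extremal numbers of acyclic matrices. arXiv:2609.20726.

\bibitem{JJMM} B.~Janzer, O.~Janzer, V.~Magnan and A.~Methuku. Tight general bounds for the extremal numbers of 0--1 matrices. \emph{Int. Math. Res. Not.}, 2024. arXiv:2403.04728.

\bibitem{Kal} O.~Kallenberg. Symmetries on random arrays and set-indexed processes. \emph{J. Theoret. Probab.}, 5:727--765, 1992.

\bibitem{KalBook} O.~Kallenberg. \emph{Probabilistic Symmetries and Invariance Principles}. Springer, 2005.

\bibitem{Kes} B.~Keszegh. On linear forbidden submatrices. \emph{J. Combin. Theory Ser. A}, 116:232--241, 2009.

\bibitem{KRS} J.~Koll\'ar, L.~R\'onyai and T.~Szab\'o. Norm-graphs and bipartite Tur\'an numbers. \emph{Combinatorica}, 16:399--406, 1996.

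\bibitem{KTTW} D.~Kor\'andi, G.~Tardos, I.~Tomon and C.~Weidert. On the Tur\'an number of ordered forests. \emph{J. Combin. Theory Ser. A}, 165:32--43, 2019.

\bibitem{Kos} C.~K\"ostler. A noncommutative extended de Finetti theorem. \emph{J. Funct. Anal.}, 258:1073--1120, 2010.

\bibitem{MaT} A.~Marcus and G.~Tardos. Excluded permutation matrices and the Stanley--Wilf conjecture. \emph{J. Combin. Theory Ser. A}, 107:153--160, 2004.

\bibitem{MeT} A.~Methuku and I.~Tomon. Bipartite Tur\'an problems for ordered graphs. \emph{Combinatorica}, 42:895--911, 2022.

\bibitem{PT} J.~Pach and G.~Tardos. Forbidden paths and cycles in ordered graphs and matrices. \emph{Israel J. Math.}, 155:359--380, 2006.

\bibitem{PeT} S.~Pettie and G.~Tardos. A refutation of the Pach--Tardos conjecture for 0-1 matrices. arXiv:2407.02638.

\bibitem{RRSS} C.~Reiher, V.~R\"odl, M.~Sales and M.~Schacht. Relative Tur\'an densities of ordered graphs. arXiv:2501.06853.

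\bibitem{RN} C.~Ryll-Nardzewski. On stationary sequences of random variables and the de Finetti's equivalence. \emph{Colloq. Math.}, 4:149--156, 1957.

\bibitem{Tar} G.~Tardos. Extremal theory of vertex or edge ordered graphs. In \emph{Surveys in Combinatorics 2019}, pages 221--236. Cambridge University Press, 2019.

\end{thebibliography}

\end{document}
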